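# One set of embedded Lagrangians for the quantum link invariants of all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anghel proved that the $N$th coloured Jones and ADO invariants are specialisations of one state sum of intersections between embedded Lagrangians in configuration spaces. We remove the restriction to $\mathfrak{sl}_2$. By refining the weight of each intersection point, we obtain in each rank a polynomial that specialises to the Reshetikhin–Turaev invariants of every simple Lie algebra, with arbitrary highest weights. It also specialises to the higher-rank ADO invariants and to super invariants such as Links–Gould. The key step is that braid traces on Verma modules over a diagonally braided Hopf algebra depend only on its Hilbert series. As an application, we extend Willetts' relation between the coloured Jones, ADO and Alexander polynomials to all simple Lie algebras.

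## 1. Introduction

### Previous results

Lawrence [La] and Bigelow [B1] expressed the Jones polynomial as an intersection pairing in a configuration space. The main theorem of Anghel [A1] gives a state sum $\Lambda_N(\beta)$ of intersections of embedded Lagrangians, indexed by $\{0,\dots,N-1\}^{n-1}$. It specialises to the $N$th coloured Jones polynomial and the $N$th ADO invariant of the closure of $\beta\in B_n$.

The most general later version I know is [A2]. There, one weighted intersection recovers all coloured Jones and ADO invariants of coloured links up to level $N$. Martel and Willetts [MW] give an intersection formula for the unified knot series. Anghel and Murakami [AM] study the largest quotient rings over which level $N$ traces give knot invariants. All of this concerns $\mathfrak{sl}_2$.

In higher rank the following is known.

* There are intersection models for the vector representation of $\mathfrak{sl}_n$ [B2] and for the HOMFLY-PT polynomial [AL].
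* Aganagic's Floer-theoretic programme treats links coloured by minuscule representations; see [Ag]. The types $E_8$, $F_4$, $G_2$ have no such representations.
* Quantum group modules and their braidings have homological realisations in all types [BFS, BM]. In [BM] the modules are images of ordinary homology in Borel–Moore homology. They do not come with dual bases of submanifolds, and the application to knots is left to future work.

I know of no intersection formula by explicit Lagrangians covering all Lie types and highest weights, or covering the higher-rank ADO invariants.

### New results

**Theorem A** (§2.4) gives one formula that covers both. The Lagrangians and their intersection points do not depend on the Lie algebra. Each intersection point determines a link containing the given one, and only the linking matrix of that link enters its weight. In rank one we recover the model of [A1].

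**Theorem B** (§2.5) concerns the large-colour expansion of the $U_q(\mathfrak g)$ invariants of a knot at a root of unity. It identifies the leading term as the higher-rank ADO invariant divided by a product of Alexander polynomials. For $\mathfrak{sl}_2$ this is due to Willetts [Wi]. The higher-rank relation was predicted in [GHN], in terms of the series $F_K$. In type $A$, the main theorem of Fang and Zhou [FZ] gives the denominator and shows that the numerator is a Laurent polynomial; they also control the higher-order terms, which we do not. Theorem B identifies the numerator and holds in every type.

As in [A1], our polynomial is attached to a braid, and it is its specialisations that are link invariants. As in [A2], it has additional variables that are specialised to integers.

### Sources of ideas

Aguiar and Lauve [AgL] showed that the spectra of Adams operators on a connected graded Hopf algebra depend only on its dimensions. Theorem 3.2 is a braided statement in that spirit. The role of the inverse Hilbert series was suggested by the perverse sheaves of [BFS, KS]. Section 4 adapts arguments of Felder–Wieczerkowski [FW], Bigelow, Martel [Ma, BM] and Anghel–Palmer [AP]. Counts of closed orbits weighted by linking numbers occur, in rank one, in Park's work [Pa].

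## 2. The state sum and the theorems

Fix a word for $\beta\in B_n$. Let $K_1,\dots,K_s$ be the components of its closure. Let $K_{c(k)}$ be the component through the $k$th strand, with $c(1)=1$.

### 2.1 The Lagrangians

Let $D=[0,n+1]\times[-1,1]$ and $P_k=(k,0)$. The $k$th *hole* is the open disc of radius $1/10$ about $P_k$. Let $\Sigma$ be $D$ with its top side and the holes removed. Let $C_m$ be the space of unordered configurations of $m$ distinct points, called *particles*, in $\Sigma$.

Let $U_k$ be the oriented arc that descends from the top side at abscissa $k-\frac13$, passes below $P_k$ along a semicircle, and returns at abscissa $k+\frac13$. For $e\in\mathbb N^n$ with $\sum e_k=m$, define two submanifolds of $C_m$.

* $L_e$ consists of the configurations with $e_k$ particles on $U_k$, for each $k$.
* For each $k$, choose $e_k$ disjoint vertical segments from the bottom side up to the $k$th hole, with abscissae in $(k-\frac1{10},k)$. Then $F_e$ consists of the configurations with one particle on each segment.

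Both are contractible and embedded. They are Lagrangian, being locally products of curves. They are modelled on the arcs and circles of [A1], with the half of the disc on which the braid acts trivially cut away. We have $L_e\cap F_{e'}=\emptyset$ for $e\neq e'$, and $L_e\cap F_e$ is a single point $o_e$.

Represent $\beta$ by a smooth isotopy $f_t$ of $D$ with $f_0=\mathrm{id}$. We require $f_t$ to be the identity near the bottom, left and right sides, and to move the holes by translations, with centres tracing $\beta$. In the positive generator $\sigma_k$, the point $P_k$ passes below $P_{k+1}$. Put $f=f_1$, and assume the arcs $f(U_k)$ are transverse to the segments.

Let $p\in f(L_e)\cap F_e$. Its sign $\epsilon(p)$ is the product of the $m$ local signs, where an arc crossing a segment from left to right counts $+1$.

The point $p$ also determines a braid $\beta_p$ on $n+m$ strands, in three stages:

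1. move the particles from $o_e$ to $f^{-1}(p)$ inside $L_e$;
2. move the particles and the points $P_k$ by $f_t$;
3. move the particles from $p$ back to $o_e$ inside $F_e$.

The closure of $\beta_p$ consists of $K_1,\dots,K_s$ and the components traced by the particles, which we call *orbits*. Write $\operatorname{lk}(C,C')$ for the linking number of distinct components, and $\operatorname{lk}(C,C)$ for the writhe of $C$ in the braid diagram.

### 2.2 The polynomial

Fix a rank $r$. Let $Q_+=\bigoplus_{i=1}^r\mathbb N\alpha_i$. For $\gamma=\sum\gamma_i\alpha_i$, put $\operatorname{ht}\gamma=\sum\gamma_i$ and $z^\gamma=\prod z_i^{\gamma_i}$.

We use invertible variables $d_{ij}$ and $x_{c,i}$, and variables $a_\gamma$ and $b_{c,\gamma}$ for $0\ne\gamma\in Q_+$. Put
$$b_{c,0}=1,\qquad d(\gamma,\delta)=\prod_{i,j}d_{ij}^{\gamma_i\delta_j},\qquad d^\gamma=\prod_i d_{ii}^{\gamma_i},\qquad x_c^\gamma=\prod_i x_{c,i}^{\gamma_i}.$$

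A *state* consists of an index $e$, a point $p\in f(L_e)\cap F_e$, and a label $\gamma_C\in Q_+$ on each component $C$ of the closure of $\beta_p$. Orbits must have nonzero labels.

The *load* of a state is $\nu=(\nu_1,\dots,\nu_n)$, where $\nu_k$ is the sum of the labels of the $e_k+1$ strands starting at $P_k$ or on $U_k$. Since $e_k\le\operatorname{ht}\nu_k$, there are finitely many states of each load. Define
$$
S_\nu=\sum_{\text{states of load }\nu}\epsilon(p)\prod_{\text{orbits }O}a_{\gamma_O}\prod_c b_{c,\gamma_{K_c}}\prod_{c,C}x_c^{\operatorname{lk}(K_c,C)\gamma_C}\prod_{C,C'}d(\gamma_C,\gamma_{C'})^{\operatorname{lk}(C,C')}.
$$
Here $C$ and $C'$ run independently over all components. Our polynomial is
$$
\Lambda^{(r)}_N(\beta)=\sum_{\nu_1=0,\ \operatorname{ht}\nu_k<N}d^{-(\nu_2+\dots+\nu_n)}\,S_\nu .
$$
It has integer coefficients. It uses only the pairs $L_e,F_e$ with $e\in\{0\}\times\{0,\dots,N-1\}^{n-1}$, which is the index set of [A1].

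### 2.3 The algebraic input

Let $\Bbbk$ be a field of characteristic zero, $G$ an abelian group containing $\bigoplus\mathbb Z\alpha_i$, and $\chi:G\times G\to\Bbbk^\times$ a bicharacter. Write $|v|$ for the weight of a homogeneous vector. We braid $G$-graded vector spaces by
$$\tau(v\otimes w)=\chi(|v|,|w|)\,w\otimes v.$$

A *connected Hopf algebra* will mean a Hopf algebra $B=\bigoplus_{\gamma\in Q_+}B_{-\gamma}$ in this braided category, with $B_0=\Bbbk$ and finite-dimensional weight spaces. Its Hilbert series is $H_B=\sum\dim B_{-\gamma}\,z^\gamma$. It acts on tensor products of graded modules by
$$b(v\otimes w)=\sum\chi(|b''|,|v|)\,b'v\otimes b''w,\qquad\text{where }\Delta b=\sum b'\otimes b''.$$
The Verma module $M(\mu)=Bv_\mu$ is the free module on a vector of weight $\mu$.

A *triangular category over $B$* is an abelian category $\mathcal O$ with an exact faithful functor to graded $B$-modules with finite-dimensional weight spaces. It is equipped with natural isomorphisms of graded $B$-modules $R:M\otimes M'\to M'\otimes M$, and with an object lifting each $M(\mu)$. We require:

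* **(O1)** $R(v_\mu\otimes w)=\chi(\mu,|w|)\,w\otimes v_\mu$.
* **(O2)** If $M$ has no weight in $\mu+(Q_+\setminus0)$, then every vector of $M_\mu$ is the image of $v_\mu$ under a morphism $M(\mu)\to M$.

Fix also a character $\kappa:G\to\Bbbk^\times$ with $\kappa(\alpha_i)=\chi(\alpha_i,\alpha_i)$. It acts on vectors of weight $\mu$ by $\kappa(\mu)$.

Quantum groups give such categories. Take weight modules whose weight spaces are finite-dimensional and whose weights lie in finitely many cones $\lambda-Q_+$. Use the coproduct
$$\Delta\mathsf E_i=\mathsf E_i\otimes\mathsf K_i+1\otimes\mathsf E_i,\qquad\Delta\mathsf F_i=\mathsf F_i\otimes1+\mathsf K_i^{-1}\otimes\mathsf F_i.$$
Then $B=U^-$, with the $\mathsf F_i$ primitive, is a connected Hopf algebra, and it acts on tensor products as above. The triangular decomposition gives the Verma modules and (O2). The braiding is $\tau\circ(1\otimes1+\sum_{\gamma\neq0}\Theta_\gamma)$ with $\Theta_\gamma\in U^+_\gamma\otimes U^-_{-\gamma}$, which gives (O1).

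We use these standard facts, and the PBW theorem, in three cases. In each, $\kappa$ is the action of the pivotal element. For simple $\mathfrak g$, short roots have $(\alpha,\alpha)=2$.

**(a) Generic $q$** [CP]. Here $\mathfrak g$ is simple, $G$ is the weight lattice, $\chi(\mu,\mu')=q^{(\mu,\mu')}$ and $\kappa(\mu)=q^{(2\rho,\mu)}$. We have $H_B=\prod_{\alpha>0}(1-z^\alpha)^{-1}$.

**(b) Unrolled quantum groups** [GP, CGP]. Either $\mathfrak g$ is simple and $\zeta=e^{2\pi i/\ell}$, with $\ell\ge3$ odd and prime to $3$ in type $G_2$, or $\mathfrak g=\mathfrak{sl}_2$ and $\zeta=e^{\pi i/\ell}$ with $\ell\ge2$. Here $G=\mathfrak h^*$, $\chi(\mu,\mu')=\zeta^{(\mu,\mu')}$ and $\kappa(\mu)=\zeta^{(1-\ell)(2\rho,\mu)}$. We have $H_B=\prod_{\alpha>0}(1-z^{\ell\alpha})/(1-z^\alpha)$.

**(c) $U_q(\mathfrak{gl}(m|m'))$**, with $q=e^h$ over $\mathbb C((h))$ [KT]. Here $G=\mathfrak h^*\times\mathbb Z/2$ records parity, $\chi(\mu,\mu')=(-1)^{\bar\mu\bar\mu'}q^{(\mu,\mu')}$ and $\kappa(\mu)=(-1)^{\bar\mu}q^{(2\rho,\mu)}$. We have $H_B=\prod_{\text{odd}}(1+z^\alpha)/\prod_{\text{even}}(1-z^\alpha)$, with products over positive roots.

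Colour $K_c$ by an object $V_c$ with a one-dimensional top weight space of weight $\lambda_c$. We say $V_c$ has *depth less than $N$* if all its weights have the form $\lambda_c-\gamma$ with $\gamma\in Q_+$ and $\operatorname{ht}\gamma<N$.

The braid acts on $V_{c(1)}\otimes\dots\otimes V_{c(n)}$ through $R$. Let $\langle\beta\rangle$ be the eigenvalue of
$$\operatorname{tr}_{2,\dots,n}\big((1\otimes\kappa\otimes\dots\otimes\kappa)\circ\beta\big)$$
on the top weight space of $V_1$.

For highest weight modules in (a)–(c), this is by definition the quantum invariant of the blackboard-framed link with $K_1$ cut open. Multiplying by the quantum dimension of $V_1$, or by its modified dimension in the non-semisimple cases, gives the closed invariant. A unit of framing on $K_c$ contributes the twist $\theta_c=\chi(\lambda_c,\lambda_c)\kappa(\lambda_c)$.

### 2.4 The unified model

**Theorem A.** *Let $V_1,\dots,V_s$ be objects of depth less than $N$ in a triangular category over $B$. Define a specialisation $\psi$ by*
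$$d_{ij}\mapsto\chi(\alpha_i,\alpha_j),\qquad x_{c,i}\mapsto\chi(\lambda_c,\alpha_i)^{-1}\chi(\alpha_i,\lambda_c)^{-1},$$
*and by sending $a_\gamma$ and $b_{c,\gamma}$ to the integers determined by*
$$1-\sum_{\gamma\ne0} a_\gamma z^\gamma=\frac1{H_B},\qquad\sum_\gamma b_{c,\gamma}z^\gamma=\frac1{H_B}\sum_\gamma\dim(V_c)_{\lambda_c-\gamma}\,z^\gamma.\tag{1}$$
*Then*
$$\langle\beta\rangle=\prod_{c,c'}\chi(\lambda_c,\lambda_{c'})^{\operatorname{lk}(K_c,K_{c'})}\ \prod_{k=2}^n\kappa(\lambda_{c(k)})\ \cdot\ \psi\big(\Lambda^{(r)}_N(\beta)\big).$$

Thus $\Lambda_N^{(r)}$ gives each invariant in the following table, for every algebra of rank $r$ at once. The first row uses the Weyl character formula.

| Invariant | $1-\sum a_\gamma z^\gamma$ | $\sum b_{c,\gamma}z^\gamma$ | Level |
|---|---|---|---|
| Reshetikhin–Turaev, any $\mathfrak g$, any dominant $\lambda_c$ | $\sum_{w\in W}\operatorname{sgn}(w)z^{\rho-w\rho}$ | $\sum_{w\in W}\operatorname{sgn}(w)z^{\lambda_c+\rho-w(\lambda_c+\rho)}$ | $N>\operatorname{ht}(\lambda_c-w_0\lambda_c)$ |
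| ADO for $\mathfrak g$, with $V_c=M(\lambda_c)$ in (b) | $\prod_{\alpha>0}\frac{1-z^\alpha}{1-z^{\ell\alpha}}$ | $1$ | $N>(\ell-1)\operatorname{ht}(2\rho)$ |
| Links–Gould ($r=2$) | $\frac{1-z_1}{(1+z_2)(1+z_1z_2)}$ | $1-z_1$ | $N\ge4$ |

In the first row, the orbits are labelled by the nontrivial elements of the Weyl group $W$.

**Recovering [A1].** Take $r=1$. For the $N$-dimensional module at generic $q$, and for ADO with $\ell=N$, the two series in (1) are $1-z$ and $1$ modulo $z^N$. So in both cases every orbit has label $\alpha_1$, every $K_c$ has label $0$, and each intersection point contributes one signed monomial in $x$ and $d$.

With equal colours and writhe $w(\beta)$, dividing by $\theta^{w(\beta)}$ turns the prefactor into $\kappa(\lambda)^{n-1-w(\beta)}$. This is the model of [A1], whose conventions differ by $\beta\leftrightarrow\beta^{-1}$ and $q\leftrightarrow q^{-1}$. For example,
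$$\Lambda_2^{(1)}(\sigma_1^{-3})=1+a_{\alpha_1}d^{-1}(1-x^{-1}+x^{-2}-x^{-3}),$$
which at $a_{\alpha_1}=1$ is the trefoil state sum computed there.

### 2.5 Large colours at roots of unity

Let $K$ be a knot, and let $\mathfrak g,\zeta,\ell$ be as in (b). We use zero framing and normalise all invariants to be $1$ on the unknot.

Let $J_\lambda(q)$ be the Reshetikhin–Turaev invariant of $K$, and $\Delta_K$ its symmetric Alexander polynomial with $\Delta_K(1)=1$. Let $\Phi(x)$ be the ADO invariant of $K$ for $\mathfrak g$ at $\zeta$, written in the variables $x_i=\zeta^{-2(\lambda,\alpha_i)}$.

**Theorem B.** *There is a unique series $\mathcal J\in\mathbb C[[\xi_1,\dots,\xi_r,h]]$ such that*
$$\mathcal J\big(-2(\lambda,\alpha_1)h,\dots,-2(\lambda,\alpha_r)h,\ h\big)=J_\lambda(\zeta e^h)$$
*whenever $\lambda$ is $\ell$ times a dominant weight. With $x_i=e^{\xi_i}$, it satisfies*
$$\mathcal J(\xi,0)=\frac{\Phi(x)}{\prod_{\alpha>0}\Delta_K(x^{\ell\alpha})}.$$

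## 3. Braid traces depend only on the Hilbert series

Let $B$ be any connected Hopf algebra. Define two linear maps on $B\otimes M(\mu')$, with values in $M(\mu)\otimes M(\mu')$ and $M(\mu')\otimes M(\mu)$ respectively:
$$\Psi(b\otimes w)=b(v_\mu\otimes w),\qquad\Psi'(b\otimes w)=\chi(\mu,|w|)\,b(w\otimes v_\mu).$$
Modulo terms in which the $M(\mu)$ factor has smaller height, these are $bv_\mu\otimes w$ and a nonzero multiple of $w\otimes bv_\mu$. So both maps are bijective.

It follows that $R=\Psi'\Psi^{-1}$ is the unique $B$-linear map satisfying (O1), and that it is invertible. In particular it agrees with the map $R$ of any triangular category over $B$.

Given $\mu=(\mu_1,\dots,\mu_s)\in G^s$, our braid word therefore acts on $\bigotimes_kM(\mu_{c(k)})$. For $\nu\in Q_+^n$, let $T_B(\mu,\nu)$ be the trace of its diagonal block on
$$\bigotimes_k B_{-\nu_k}v_{\mu_{c(k)}}.$$
Fix $\mu$ and $\nu$, and put $h_0=\sum\operatorname{ht}\nu_k$. The trace $T_B=T_B(\mu,\nu)$ depends only on the part of $B$ of height at most $h_0$.

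**Lemma 3.1.** *Suppose $B$ has a bialgebra filtration by $G$-graded subspaces, finite in each weight. Then $T_B=T_{\operatorname{gr}B}$.*

*Proof.* Identify each Verma module with $B$. The maps $\Psi$ and $\Psi'$ are built from the product, the coproduct, flips and scalars depending only on weights. So they preserve the tensor product filtration, and their associated graded maps are the corresponding maps for $\operatorname{gr}B$.

Their inverses also preserve the filtration, because each weight space of $B\otimes B$ is finite-dimensional. So do the projections onto blocks. A filtered endomorphism has the same trace as its associated graded. ∎

We recall the Nichols algebra $\mathfrak B(V)$ of a graded space $V$; see [AS, §2]. It is the quotient of the tensor algebra by the kernels of the quantum symmetrisers. Every connected $\mathbb N$-graded braided Hopf algebra generated by its degree one part $V$ surjects onto $\mathfrak B(V)$, by a map that is the identity on $V$.

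**Theorem 3.2.** *For fixed $\chi,\beta,\mu,\nu$, there is a polynomial $\mathsf P$ over $\Bbbk$ such that, for every connected Hopf algebra $B$,*
$$T_B=\mathsf P\big((\dim B_{-\gamma})_{0<\operatorname{ht}\gamma\le h_0}\big).$$

*Proof.* **Step 1: Nichols algebras.** Let $V=\bigoplus_{0<\operatorname{ht}\gamma\le h_0}V_{-\gamma}$ have a homogeneous basis $X$, and put $t_\gamma=\dim V_{-\gamma}$.

The braiding is diagonal, so $\mathfrak B(V)$ is $\mathbb N^X$-graded. Its part with multidegrees supported in $Y\subset X$ is $\mathfrak B(\Bbbk Y)$. The braid action preserves total multidegree.

Hence $T_{\mathfrak B(V)}$ is the sum, over $Y\subset X$, of the traces on the parts whose total multidegree has support exactly $Y$. Such a trace depends only on the numbers $y_\gamma$ of elements of $Y$ of each weight $-\gamma$. Call it $g(y)$. It vanishes if $\#Y>h_0$. Therefore
$$T_{\mathfrak B(V)}=\sum_{y:\ \sum y_\gamma\le h_0}g(y)\prod_\gamma\binom{t_\gamma}{y_\gamma},$$
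which is a polynomial in $t$.

The same argument, applied to dimensions, gives
$$\dim\mathfrak B(V)_{-\gamma}=t_\gamma+(\text{a polynomial in the }t_\delta\text{ with }\operatorname{ht}\delta<\operatorname{ht}\gamma).$$
This unitriangular system has a polynomial inverse. Substituting it gives a polynomial $\mathsf P$ that works for all Nichols algebras.

**Step 2: degeneration to a Nichols algebra.** We use two bialgebra filtrations of $B$.

The first is by powers of the augmentation ideal $I$. Its associated graded $\operatorname{gr}_IB$ is generated by the degree one part $I/I^2$, which consists of primitive elements.

The second is the coradical filtration. It consists of the annihilators of the powers of the augmentation ideal of the graded dual. Its associated graded $\operatorname{gr}^cB$ has degree one part $\operatorname{Prim}(B)$.

Put $B^{(0)}=B$ and $B^{(j+1)}=\operatorname{gr}_I\operatorname{gr}^cB^{(j)}$. These algebras all have the same Hilbert series and, by Lemma 3.1, the same trace.

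For $j\ge1$, let $V^{(j)}$ be the degree one part of $B^{(j)}$. It generates $B^{(j)}$ and lies in $\operatorname{Prim}(B^{(j)})$. The degree one part of $\operatorname{gr}^cB^{(j)}$ injects into the indecomposables of that algebra, which are $V^{(j+1)}$. Thus, in each weight,
$$\dim V^{(j)}_{-\gamma}\le\dim\operatorname{Prim}(B^{(j)})_{-\gamma}\le\dim V^{(j+1)}_{-\gamma}\le\dim B_{-\gamma}.$$
So for large $j$ we have $V^{(j)}=\operatorname{Prim}(B^{(j)})$ in heights at most $h_0$.

For such $j$, consider the kernel of $B^{(j)}\to\mathfrak B(V^{(j)})$. It is a coideal meeting $V^{(j)}$ trivially. A nonzero homogeneous element of minimal height in it is primitive. Hence the kernel vanishes in heights at most $h_0$.

So $B$ has the same trace as a Nichols algebra, and the same dimensions in those heights. Step 1 finishes the proof. ∎

## 4. Shuffle algebras and intersections

We now compute $\mathsf P$ on a Zariski dense family of Hilbert series.

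Let $A=\bigoplus_{\gamma\in Q_+\setminus0}A_{-\gamma}$ be finite-dimensional. The quantum shuffle algebra $\operatorname{Sh}(A)=\bigoplus_jA^{\otimes j}$ is a connected Hopf algebra [Ro]. Its coproduct is deconcatenation. The product of words $w$ and $w'$ is the sum of their shuffles, with a factor $\chi(|a|,|a'|)$ whenever a letter $a$ of $w$ lands to the right of a letter $a'$ of $w'$. Its Hilbert series satisfies
$$1/H_{\operatorname{Sh}(A)}=1-\sum\dim A_{-\gamma}\,z^\gamma.$$

### 4.1 The homology groups

Assign a weight $\mu_k$ to each point $P_k$. Consider configurations in $D$ of $m$ particles and $n$ weighted points. We define a local system $\mathcal A$ on this space.

When the abscissae are distinct, the fibre is a tensor product in left-to-right order. It has a factor $A$ for each particle and a factor $\Bbbk v_{\mu_k}$ for each weighted point. When a point overtakes its right neighbour by passing below it, transport is by $\tau$. This is well defined because $\tau$ satisfies the braid relations.

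Restrict $\mathcal A$ to $C_m$, and take Borel–Moore homology twisted also by the sign local system:
$$\mathcal H_m=H_m^{BM}(C_m;\mathcal A\otimes\operatorname{sgn}).$$

Take disjoint oriented arcs with ends on the top side, and prescribe a number of particles on each. This defines a contractible, properly embedded submanifold of $C_m$. An ordering of the particles orients it, and reordering changes the orientation by the sign of the permutation. So any flat section of $\mathcal A$ on this submanifold defines a class in $\mathcal H_m$.

Thicken the segments of $F_e$ into disjoint strips. This gives an open subset $F_e\times\mathbb R^m$ of $C_m$. Restriction to it defines a map
$$\langle\,\cdot\,,F_e\rangle:\mathcal H_m\to H_m^{BM}(F_e\times\mathbb R^m;\mathcal A)=\mathcal A_{o_e}.$$
For a class given by arcs transverse to the segments, this map is a sum over the intersection points with $F_e$. Each term is the value of the section there, transported to $o_e$ inside $F_e$, times the local degree of the projection to $\mathbb R^m$. That degree is the product of the local signs.

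**Lemma 4.1.** *These maps give an isomorphism $\mathcal H_m\to\bigoplus_{\sum e_k=m}\mathcal A_{o_e}$. Its inverse sends $v\in\mathcal A_{o_e}$ to the class of $L_e$ with the flat section through $v$.*

*Proof.* Let $U=\bigcup U_k$. Let $X_j\subset C_m$ be the closed set of configurations with at most $j$ particles outside $U$.

The complement $\Sigma\setminus U$ consists of $n$ half-open annuli and one half-plane. So it is homeomorphic to $\partial\Sigma\times[0,\infty)$. For $j\ge1$, translate the $j$ outside particles simultaneously until the least of their $[0,\infty)$-coordinates is $0$. This exhibits $X_j\setminus X_{j-1}$ as a product $Z_j\times[0,\infty)$.

Such a product has zero Borel–Moore homology, for any local coefficients. The long exact sequences therefore identify $\mathcal H_m$ with $H_m^{BM}$ of $X_0=\bigsqcup_eL_e$. Each $L_e$ is an open $m$-cell. It meets $F_e$ once, positively, and misses the other $F_{e'}$. ∎

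We have $\mathcal A_{o_e}=\bigotimes_k(A^{\otimes e_k}\otimes\Bbbk v_{\mu_k})$. So the lemma identifies $\bigoplus_m\mathcal H_m$ with $\bigotimes_kM(\mu_k)$ for $B=\operatorname{Sh}(A)$.

### 4.2 The braid action

The map $f$, together with parallel transport along $f_t$, induces a map $f_*$ between these homology groups, permuting the weights $\mu_k$. Two isotopies representing the same braid are homotopic through such isotopies, by isotopy extension and Smale's theorem on diffeomorphisms of the disc. So $f_*$ depends only on the braid. It respects composition.

**Lemma 4.2.** *The generator $\sigma_k$ acts by $R$ on the factors $k$ and $k+1$.*

*Proof.* Let $Y$ be the arc that descends from the top side at abscissa $k-\frac12$, runs to the right at ordinate $-\frac34$, and returns at abscissa $k+\frac32$. It encloses $U_k$ and $U_{k+1}$.

Given words $w,w_1,\dots,w_n$, form the class $[w;w_1,\dots,w_n]$ with one particle on $Y$ for each letter of $w$, and one on $U_j$ for each letter of $w_j$. To specify its section, place the particles of the $U_j$ as in $o_e$, and place those of $Y$ on its horizontal part, to the left of $U_k$. At this configuration the section is
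$$\cdots\otimes w\otimes w_kv_{\mu_k}\otimes w_{k+1}v_{\mu_{k+1}}\otimes\cdots.$$

We compute the coordinates of this class. Each segment under hole $k$ or $k+1$ meets $Y$ once and the corresponding $U_j$ once, both positively. So an intersection point with some $F_{e'}$ amounts to a splitting $w=w'w''$, a shuffle of $w'$ with $w_k$, and a shuffle of $w''$ with $w_{k+1}$.

To reach that point, move the particles of the $U_j$ onto their segments, which does not change the left-to-right order. Then slide the particles of $Y$ to the right. They pass below everything they overtake. The transport is therefore $\chi(|w''|,|w_kv_{\mu_k}|)$ times the coefficients of the two shuffles. These are exactly the coefficients of the action on a tensor product, so
$$[w;w_1,\dots,w_n]=\cdots\otimes w\big(w_kv_{\mu_k}\otimes w_{k+1}v_{\mu_{k+1}}\big)\otimes\cdots.\tag{2}$$

Now let $w_k$ be empty. Represent $\sigma_k$ by an isotopy supported in the region enclosed by $Y$. Choose it to translate $U_{k+1}$ and its hole one unit to the left, while hole $k$ passes beneath them at ordinate $-\frac12$.

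This isotopy fixes $Y$ and carries $U_{k+1}$ to $U_k$. Its transport is $\chi(\mu_k,|w_{k+1}v_{\mu_{k+1}}|)$. Writing $v=w_{k+1}v_{\mu_{k+1}}$, formula (2) shows that $f_*$ acts on the two factors by
$$w(v_{\mu_k}\otimes v)\longmapsto\chi(\mu_k,|v|)\,w(v\otimes v_{\mu_k}).$$
That is, $f_*\Psi=\Psi'$. Hence $f_*=R$. ∎

### 4.3 The trace formula

**Proposition 4.3.** *Let $B$ be any connected Hopf algebra, and write $1/H_B=1-\sum a_\gamma z^\gamma$. For $\mu\in G^s$,*
$$T_B(\mu,\nu)=\sum\epsilon(p)\prod_Oa_{\gamma_O}\prod_{C,C'}\chi(\mu_C,\mu_{C'})^{\operatorname{lk}(C,C')}.\tag{3}$$
*The sum is over the states of load $\nu$ in which every $K_c$ has label $0$. Here $\mu_{K_c}=\mu_c$ and $\mu_O=-\gamma_O$.*

*Proof.* First let $B=\operatorname{Sh}(A)$, so that $a_\gamma=\dim A_{-\gamma}$. By Lemmas 4.1 and 4.2, the diagonal block of $\beta$ on $\mathcal A_{o_e}$ is
$$\sum_{p\in f(L_e)\cap F_e}\epsilon(p)\operatorname{Hol}(\beta_p),$$
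where $\operatorname{Hol}$ denotes holonomy in $\mathcal A$.

Choose a homogeneous basis of $A$. A basis vector of $\mathcal A_{o_e}$ assigns a basis element to each particle. The holonomy permutes these elements and multiplies by a scalar. So a diagonal entry occurs exactly when the assignment is constant on each orbit. There are $\prod_Oa_{\gamma_O}$ such assignments with prescribed weights $-\gamma_O$. They lie in the block $\nu$ exactly when the load is $\nu$.

A crossing of sign $\pm1$ at which $C$ passes below $C'$ in $D$ contributes $\chi(\mu_C,\mu_{C'})^{\pm1}$ to the scalar. The signed number of these crossings is $\operatorname{lk}(C,C')$, also when $C=C'$. This proves (3) for shuffle algebras.

For general $B$, the numbers $a_\gamma$ and $\dim B_{-\gamma}$ with $\operatorname{ht}\gamma\le h_0$ are polynomial functions of one another. By Theorem 3.2, the left side of (3) is a polynomial in these $a_\gamma$ that does not depend on $B$. The right side is visibly such a polynomial. The shuffle algebras show that the two agree whenever all $a_\gamma$ are nonnegative integers. In characteristic zero they are therefore equal. ∎

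## 5. Proof of Theorem A

For $\nu\in Q_+^n$ and objects $M_1,\dots,M_s$ of $\mathcal O$, let $T_\nu(M_1,\dots,M_s)$ be the trace of the diagonal block of $\beta$ on
$$\bigotimes_k(M_{c(k)})_{\lambda_{c(k)}-\nu_k}.$$

**Lemma 5.1.** *$T_\nu$ is additive on short exact sequences in each argument.*

*Proof.* Let $0\to M'\to M_c\to M''\to0$ be exact, and split it as a sequence of graded vector spaces. Let $Z$ be the set of positions belonging to $K_c$. It is one cycle of the permutation $\pi$ of $\beta$.

The tensor product splits into summands $E_X$, where $X\subset Z$ is the set of positions occupied by $M'$. Naturality of $R$ gives
$$\beta E_X\subset\bigoplus_{X'\supset\pi(X)}E_{X'}.$$
So the diagonal block on $E_X$ vanishes unless $\pi(X)\subset X$, that is, unless $X=Z$ or $X=\emptyset$. By naturality again, those two blocks are the braid operators for $M'$ and $M''$. ∎

**Lemma 5.2.** *Let $t$ be an additive function on $\mathcal O$ that vanishes on objects not having the weight $\lambda-\delta$, where $\delta\in Q_+$. For $M$ with weights in $\lambda-Q_+$, define $b_\gamma(M)$ by*
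$$\sum\dim M_{\lambda-\gamma}\,z^\gamma=H_B\sum b_\gamma(M)z^\gamma.$$
*Then $t(M)=\sum_\gamma b_\gamma(M)\,t(M(\lambda-\gamma))$.*

*Proof.* Only those $\gamma\in Q_+$ with $\delta-\gamma\in Q_+$ contribute. List them as $\gamma^1,\dots,\gamma^g$ in order of nondecreasing height.

Let $t'$ be the difference of the two sides. It is additive, and it vanishes on every $M(\lambda-\gamma)$. We show by descending induction on $i$ that $t'(M)=0$ whenever $M_{\lambda-\gamma^j}=0$ for all $j<i$. The case $i=1$ is the lemma.

For $i=g+1$, both $t(M)$ and all $b_{\gamma^j}(M)$ vanish.

For $i\le g$, the module $M$ has no weight strictly above $\lambda-\gamma^i$. By (O2), there is a morphism to $M$ from a finite sum of copies of $M(\lambda-\gamma^i)$ that is bijective in weight $\lambda-\gamma^i$. Its kernel and cokernel vanish in the weights $\lambda-\gamma^j$ for $j\le i$. So $t'$ vanishes on both, and additivity gives $t'(M)=0$. ∎

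Apply Lemma 5.2 to each argument of $T_\nu$ in turn. With the integers $b_{c,\gamma}$ of (1), this gives
$$T_\nu(V_1,\dots,V_s)=\sum_{\delta_1,\dots,\delta_s}\ \prod_cb_{c,\delta_c}\cdot T_B\big((\lambda_c-\delta_c)_c,\ (\nu_k-\delta_{c(k)})_k\big).$$
The sum is over the $\delta_c\in Q_+$ for which all $\nu_k-\delta_{c(k)}$ lie in $Q_+$.

Insert (3), and regard $\delta_c$ as the label of $K_c$. We obtain a sum over all states of load $\nu$. In it $\mu_C=\lambda_C-\gamma_C$, where $\lambda_{K_c}=\lambda_c$ and $\lambda_O=0$ for orbits. Expanding $\chi$ bilinearly and using the symmetry of $\operatorname{lk}$ gives
$$T_\nu(V_1,\dots,V_s)=\prod_{c,c'}\chi(\lambda_c,\lambda_{c'})^{\operatorname{lk}(K_c,K_{c'})}\cdot\psi(S_\nu)\qquad\text{for every }\nu\in Q_+^n.\tag{4}$$

Finally, the definition of the partial trace and the depth bound give
$$\langle\beta\rangle=\sum_{\nu_1=0,\ \operatorname{ht}\nu_k<N}\ \prod_{k=2}^n\kappa(\lambda_{c(k)}-\nu_k)\cdot T_\nu(V_1,\dots,V_s).$$
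Since $\kappa(\nu_k)=\psi(d^{\nu_k})$, Theorem A follows from (4). ∎

## 6. Proof of Theorem B

Let $K$ be the closure of $\beta$, and let $w$ be the writhe. Since $K$ is a knot, $\eta=(n-1-w)/2$ is an integer.

The condition $\nu_1=0$ forces the label of $K$ to be $0$, so the variables $b$ do not occur. For a series $H(z)$ with constant term $1$, define the $a_\gamma$ by $1/H=1-\sum a_\gamma z^\gamma$, and put
$$Z[H]=\sum_{\nu:\ \nu_1=0}t^{\sum\operatorname{ht}\nu_k}\,d^{-\sum\nu_k}\,S_\nu.$$
This is a power series in $t$ whose coefficients are Laurent polynomials in $x$ and $d$.

Let $\mathsf B(X)$ be the unreduced Burau matrix of $\beta$, built from the blocks $\begin{pmatrix}1-X&X\\1&0\end{pmatrix}$. Let $\mathsf B'(X)$ be obtained by deleting its first row and column. We use Burau's classical formula, normalised as in [HL]:
$$\Delta_K(X)=X^\eta\det(I-\mathsf B'(X)).\tag{5}$$

**Lemma 6.1.** *Suppose $\zeta^{2\ell}=1$ and $d_{ij}=\zeta^{(\alpha_i,\alpha_j)}$. For every $H$ and every positive root $\alpha$,*
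$$Z\Big[\frac H{1-z^{\ell\alpha}}\Big]=\frac{Z[H]}{\det\big(I-t^{\ell\operatorname{ht}\alpha}\,\mathsf B'(x^{\ell\alpha})\big)}.$$

*Proof.* Since $\operatorname{lk}$ is symmetric, $Z[H]$ depends on $d$ only through the $d_{ii}$ and the products $d_{ij}d_{ji}$. For $i<j$ we may therefore replace $(d_{ij},d_{ji})$ by $(\zeta^{2(\alpha_i,\alpha_j)},1)$. Then $d_{ij}^\ell=1$ for all $i,j$.

Work over $\mathbb C(x_1,\dots,x_r)$, with $G=\bigoplus\mathbb Z\alpha_i\oplus\mathbb Z\lambda$ and
$$\chi(\alpha_i,\alpha_j)=d_{ij},\qquad\chi(\lambda,\alpha_i)=x_i^{-1},\qquad\chi(\alpha_i,\lambda)=\chi(\lambda,\lambda)=1.$$
By (3), for any connected Hopf algebra $B$, the terms $S_\nu$ in $Z[H_B]$ equal $T_B(\lambda,\nu)$. Each coefficient of the desired identity is polynomial in finitely many $a_\gamma$. So it suffices to treat $H=H_B$ with $B=\operatorname{Sh}(A)$.

Adjoin a central primitive element $y$ of weight $-\ell\alpha$. We have $\chi(|y|,\cdot)=1$ and $\chi(\alpha_i,|y|)=1$. So $B[y]$ is a connected Hopf algebra, with Hilbert series $H/(1-z^{\ell\alpha})$.

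The $n$th tensor power of its Verma module is $(Bv_\lambda)^{\otimes n}\otimes\Bbbk[y_1,\dots,y_n]$. Here $B$ acts on the first factor, and $y$ acts by multiplication by $\sum y_k$.

Put $X=x^{\ell\alpha}=\chi(\lambda,|y|)$. For $n=2$, take the tensor product of the map $R$ for $B$ with the algebra automorphism
$$y_1\mapsto(1-X)y_1+y_2,\qquad y_2\mapsto Xy_1.$$
This map is $B[y]$-linear, since it fixes $y_1+y_2$, and it satisfies (O1). By uniqueness it is the map $R$ for $B[y]$.

Thus $\beta$ acts on the polynomial factor by the symmetric powers of $\mathsf B(X)$. The condition $\nu_1=0$ selects the monomials not involving $y_1$. The diagonal block on those of degree $j$ is $\operatorname{Sym}^j\mathsf B'(X)$. Also $d^{\ell\alpha}=1$. The lemma now follows from the identity $\sum_ju^j\operatorname{tr}\operatorname{Sym}^j\mathsf B'=\det(I-u\mathsf B')^{-1}$. ∎

**Existence and uniqueness of $\mathcal J$.** Set $d_{ij}=q^{(\alpha_i,\alpha_j)}$, and write
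$$Z\Big[\prod_{\alpha>0}(1-z^\alpha)^{-1}\Big]=\sum_mZ_m(x,q)\,t^m.$$
Let $\lambda$ be dominant, and substitute $x_i=q^{-2(\lambda,\alpha_i)}$. By (4), $Z_m$ becomes $0$ for $m>(n-1)\operatorname{ht}(\lambda-w_0\lambda)$, because the corresponding blocks are zero spaces. By Theorem A and the framing correction,
$$J_\lambda(q)=x^{-2\eta\rho}\sum_mZ_m(x,q)\qquad\text{at }x_i=q^{-2(\lambda,\alpha_i)}.\tag{6}$$

Now put $x_i=e^{\xi_i}$ and $q=\zeta e^h$. If $\lambda$ is $\ell$ times a dominant weight, the substitution above becomes $\xi_i=-2(\lambda,\alpha_i)h$.

Suppose a series in $\mathbb C[[\xi,h]]$ vanishes under this substitution for all $\lambda=\ell\sum m_i\omega_i$ with $0\le m_i\le j$, where the $\omega_i$ are the fundamental weights. Then it has no terms of total degree at most $j$. Indeed, each such homogeneous part, evaluated at $h=1$, is a polynomial of degree at most $j$ that vanishes on a grid with $j+1$ values in each coordinate.

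This proves uniqueness. It also shows that $Z_m\to0$ in the $(\xi,h)$-adic topology. Hence
$$\mathcal J=x^{-2\eta\rho}\sum_mZ_m$$
converges, and by (6) it has the required values.

**The value at $h=0$.** At $q=\zeta$, put
$$\Pi(t)=Z\Big[\prod_{\alpha>0}\frac{1-z^{\ell\alpha}}{1-z^\alpha}\Big].$$
Apply (4) and Theorem A to the finite-dimensional modules $M(\lambda)$ of case (b). As $\lambda$ varies, $x$ takes every value in $(\mathbb C^\times)^r$. It follows that $\Pi$ is a polynomial in $t$, and that
$$\Phi(x)=x^{-2\eta(1-\ell)\rho}\,\Pi(1).$$

Applying Lemma 6.1 once for each positive root gives
$$\Big(\sum_mZ_m(x,\zeta)t^m\Big)\prod_{\alpha>0}\det\big(I-t^{\ell\operatorname{ht}\alpha}\mathsf B'(x^{\ell\alpha})\big)=\Pi(t).$$
Since $Z_m(x,\zeta)\to0$ in the $\xi$-adic topology, we may set $t=1$. By (5) and $\sum_{\alpha>0}\alpha=2\rho$, the product of determinants becomes $x^{-2\eta\ell\rho}\prod_{\alpha>0}\Delta_K(x^{\ell\alpha})$. Multiplying both sides by $x^{-2\eta(1-\ell)\rho}$ gives
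$$\mathcal J(\xi,0)\prod_{\alpha>0}\Delta_K(x^{\ell\alpha})=\Phi(x).\qquad∎$$
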